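\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Def}{def}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
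\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal Separation and Deficiency Indices]{The Optimal Separation Condition for Decoupling of Deficiency Indices of Schr\"odinger Operators with Possibly Strongly Singular Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider minimal Schr\"odinger operators $H=-\Delta+\sum_{j}V_j$ and $H_j=-\Delta+V_j$ in $L^2(\R^n)$, $n\ge2$, where the support and the singular set of $V_j$ lie in a compact set $A_j$, and the sets $A_j$ are disjoint. Gesztesy, Mitrea, Nenciu, and Teschl proved that
\[
\Def(H)=\sum_{j}\Def(H_j)
\]
if the sets $A_j$ are uniformly separated. We show that it suffices to have
\[
\sum_{k\in\N}\dist(A_{j_k},A_{j_{k+1}})^2=\infty
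\]
for every sequence of distinct indices, and that this is the optimal condition on the mutual distances in every dimension. Whenever it fails for a locally finite family of connected sets, the formula fails for smooth potentials supported in enlarged sets whose mutual distances are smaller by a factor arbitrarily close to one. For sets that are thick on the scale of their gaps, no enlargement is needed.

For arbitrary Lipschitz domains of any size we also show that decoupling for all potentials is equivalent to a flux balance law for the free Laplacian in the complement. Applications to multipolar inverse-square potentials and to point interactions are included.
\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper deals with Schr\"odinger operators $H$ in $L^2(\R^n)$ whose potential is a sum of countably many pieces $V_j$. The pieces live on disjoint compact sets $A_j$, and no bound is imposed on their strength. We ask how far apart the sets $A_j$ must be in order that the deficiency indices of $H$ can be computed one piece at a time. Our starting point is a theorem of Gesztesy, Mitrea, Nenciu, and Teschl \cite[Theorem 5.8]{GMNT16}, according to which it suffices that $\inf_{j\ne k}\dist(A_j,A_k)>0$. We replace this hypothesis by the weakest possible condition on the mutual distances, in all dimensions $n\ge 2$.

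The answer is most quickly stated for multipolar inverse-square potentials, which also served as the model case in \cite{FMT07} and \cite{GMNT16}.

\begin{theorem}\label{t1.1}
Let $n\ge2$, $\kappa\in(0,1)$, and let $X=\{x_j\}_{j\in J}\subset\R^n$, $J\subseteq\N$, consist of distinct points without finite accumulation point. Fix constants $c_j\ge -n(n-4)/4$, and consider all potentials
\begin{equation}\label{1.1}
V(x)=\sum_{j\in J}\bigg[\frac{c_j}{|x-x_j|^2}\chi_{B(x_j;\delta_j)}(x)+W_j(x)\bigg],
\end{equation}
where $\delta_j>0$, the $W_j\in L^\infty(\R^n)$ are real-valued and compactly supported, and the sets $A_j=\ol{B(x_j;\delta_j)}\cup\supp(W_j)$ form a locally finite family with
\begin{equation}\label{1.2}
\dist(A_j,A_k)\ge\kappa|x_j-x_k|,\quad j,k\in J.
\end{equation}
Then $-\Delta+V$ is essentially self-adjoint on $C_0^\infty(\R^n\setminus X)$ for every such $V$ if and only if
\begin{equation}\label{1.3}
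\sum_{k\in\N}|x_{j_k}-x_{j_{k+1}}|^2=\infty\ \text{ for every sequence of distinct indices } j_k\in J.
\end{equation}
\end{theorem}

Our general results allow arbitrary compact singular sets of measure zero and arbitrary deficiency indices. Write $\Def(T)=[n_+(T)+n_-(T)]/2$, and let $H_j$ be the minimal operator with potential $V_j$. We say that a locally finite family $\{A_j\}_{j\in J}$ \emph{decouples} if
\begin{equation}\label{1.4}
\Def(H)=\sum_{j\in J}\Def(H_j)
\end{equation}
for all potentials and singular sets carried by the sets $A_j$ (cf.\ Definition \ref{d2.2}). The relevant separation property is the \emph{chain condition}
\begin{equation}\label{C}
\sum_{k\in\N}\dist(A_{j_k},A_{j_{k+1}})^2=\infty\ \text{ for every sequence of distinct } j_k\in J. \tag{C}
\end{equation}
Our principal result, Theorem \ref{t4.8}, makes three assertions. First, \eqref{C} implies decoupling. Second, for connected sets $A_j$ and any fixed $\kappa\in(0,1)$, condition \eqref{C} holds \emph{if and only if} every family $\{A_j'\}_{j\in J}$ with $\dist(A_j',A_k')\ge\kappa\dist(A_j,A_k)$ decouples. Third, if the $A_j$ are thick on the scale of their gaps, then the family itself decouples if and only if \eqref{C} holds.

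For thin sets the distances alone do not decide the question. Indeed, if $n\ge4$, sufficiently small balls around the points of any locally finite set decouple (Theorem \ref{t5.3}). Theorem \ref{t3.5} gives a necessary and sufficient condition for closures of arbitrary Lipschitz domains, thick or not: the free probability current in the complement must obey the divergence theorem, with no contribution from infinity.

These results compare with the closest earlier ones as follows.

$\bullet$ Uniform separation, as assumed in \cite{GMNT16}, implies \eqref{C}. Condition \eqref{C} permits, for instance, a distorted lattice whose spacing at distance $R$ from the origin is of order $R^{-1}$, and this power is sharp (Example \ref{e5.1}).

$\bullet$ For point interactions in dimensions two and three, Kaminaga, Mine, and Nakano \cite{KMN20} proved self-adjointness for all coupling constants when, for some $\e>0$, the $\e$-neighborhood of the set of centers has only bounded components. This assumption is strictly stronger than \eqref{1.3}, which suffices by Corollary \ref{c5.2}.

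$\bullet$ For $\delta$-interactions in one dimension, Kostenko and Malamud \cite{KM10} proved that divergence of the sum of the squared gaps gives self-adjointness for all couplings. They proved the converse for gaps with certain concavity properties; an earlier counterexample appears in \cite{SS94}, and concentric $\delta$-shells are treated in \cite{AKMN13}. Our converse requires neither symmetry nor any regularity of the sequence of gaps.

Formula \eqref{1.4} has a longer history, for which we refer to \cite{BG85} and the references in \cite{GMNT16}. A magnetic version, again under uniform separation, is due to Correggi and Fermi \cite{CF24}. Sums of squared widths also occur in the limit point criteria of Hartman \cite{Ha51} and Ismagilov \cite{Is63}, which restrict the potential only on a sequence of intervals; see \cite{EEM76}, \cite{Or76} for multi-dimensional criteria of this type. Our proof that \eqref{C} is sufficient uses the weighted gradient estimate familiar from the Sears-type theorems of Rofe-Beketov, Oleinik, and Shubin (cf.\ \cite{BMS02}).

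Most of our work goes into the converse, where the potential must vanish in the gaps and so cannot be used to confine a wave there. We carry a current across the gaps by harmonic multipoles of high order, and through the sets $A_j$ by rapidly oscillating waves. One question is not settled here: we do not know whether, for $n=2,3$, condition \eqref{C} remains necessary for thin domains when no enlargement is allowed.

Section \ref{s2} fixes the setting and lists the standard facts we use. Section \ref{s3} contains the flux criterion. Section \ref{s4} relates it to the chain condition and concludes with Theorem \ref{t4.8}. Applications and the proof of Theorem \ref{t1.1} are given in Section \ref{s5}. The construction of the potential inside a single domain is carried out in Appendix \ref{sA}.

We close with our notation. The scalar product $(\cdot,\cdot)$ in $L^2(\R^n)$ is linear in the second argument, $\|\cdot\|$ is its norm, and $\|\cdot\|_M$ is the norm in $L^2(M)$. The open ball with center $x$ and radius $r$ is $B(x;r)$, and $\chi_M$ and $|M|$ are the characteristic function and the measure of $M$. A domain is a nonempty, connected, open set. The current of a function $u$ is $\cJ(u)=\Im(\ol u\nabla u)$, so that $\Div\cJ(u)=\Im(\ol u\Delta u)$ for $u\in H^2_\loc$.

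%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Setting and Some Analytic Background}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{hypothesis}\label{h2.1}
Let $n\ge2$ and $\emptyset\ne J\subseteq\N$. The sets $A_j\subset\R^n$, $j\in J$, are nonempty, compact, and pairwise disjoint, and each bounded set meets only finitely many of them.
\end{hypothesis}

Such a family is called a \emph{configuration}. We write
\[
A=\bigcup_{j\in J}A_j,\quad G=\R^n\setminus A,\quad d(j,k)=\dist(A_j,A_k),\quad \varrho=\min\{1,\dist(\cdot,A)\}.
\]
The set $G$ is open. We fix $\phi_j\in C_0^\infty(\R^n)$ with $0\le\phi_j\le1$ and $\phi_j=1$ near $A_j$, whose supports are pairwise disjoint and form a locally finite family. Their derivatives need not be bounded uniformly in $j$.

\begin{definition}\label{d2.2}
\emph{Admissible data} consist of compact, possibly empty sets $\Sigma_j\subseteq A_j$ of measure zero, and real-valued $V_j\in L^2_\loc(\R^n\setminus\Sigma_j)$ vanishing a.e.\ outside $A_j$. With $\Sigma=\bigcup_j\Sigma_j$ and $V=\sum_jV_j$, let $H_j$ and $H$ be the closures in $L^2(\R^n)$ of
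\[
(-\Delta+V_j)\upharpoonright_{C_0^\infty(\R^n\setminus\Sigma_j)}\quad\text{and}\quad(-\Delta+V)\upharpoonright_{C_0^\infty(\R^n\setminus\Sigma)}.
\]
The configuration \emph{decouples} if \eqref{1.4} holds, as an equality in $[0,\infty]$, for all admissible data.
\end{definition}

The adjoint $H^*$ acts as $-\Delta+V$, in the sense of distributions on $\R^n\setminus\Sigma$, on those $f\in L^2(\R^n)$ for which the result is square integrable; similarly for $H_j^*$. The operators $H$ and $H_j$ commute with complex conjugation, so they have self-adjoint extensions. We will use the following standard facts.

\smallskip\noindent
(B1) If $T$ is closed and symmetric, then $\cB(T)=\dom(T^*)/\dom(T)$ has dimension $2\Def(T)$, and $[f,g]_T=(T^*f,g)-(f,T^*g)$ is a nondegenerate form on $\cB(T)$ \cite[Sect.\ X.1]{RS75}.

\smallskip\noindent
(B2) If $\Omega$ is open and $u,\Delta u\in L^2(\Omega)$, then $u\in H^2_\loc(\Omega)$. For real Lipschitz $\zeta$ with compact support in $\Omega$, integration by parts gives
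\[
\|\zeta\nabla u\|_\Omega^2\le2\|\zeta u\|_\Omega\|\zeta\Delta u\|_\Omega+4\|u\nabla\zeta\|_\Omega^2.
\]

\smallskip\noindent
(B3) A compact set $Z$ contained in finitely many smooth submanifolds of $\R^n$ of codimension at least two has zero $H^1$-capacity \cite[Ch.\ 5]{AH96}. That is, there are $\eta\in C^\infty(\R^n)$ with $0\le\eta\le1$, $\eta=0$ near $Z$, and $1-\eta$ compactly supported in a prescribed neighborhood of $Z$, for which $\|\nabla\eta\|$ is arbitrarily small.

\smallskip\noindent
(B4) If $U$ is a bounded Lipschitz domain, then $C_0^\infty(U)$ is dense in the space of elements of $H^{-2}(\R^n)$ supported in $\ol U$ \cite[Theorem 3.29]{Mc00}.

\smallskip\noindent
(B5) If $c\ge-n(n-4)/4$, then $-\Delta+c|x|^{-2}$ is essentially self-adjoint on $C_0^\infty(\R^n\setminus\{0\})$ \cite[Theorem X.30]{RS75}. In particular, $C_0^\infty(\R^n\setminus\{0\})$ is dense in $H^2(\R^n)$ for $n\ge4$.

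\smallskip
The next lemma involves only one index at a time. Its first two items are essentially \cite[Lemmas 5.4--5.6]{GMNT16}.

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1} and fix admissible data. Let $\phi\in C_0^\infty(\R^n)$ be real-valued, with $\phi=1$ near $A_j$ and $\supp(\phi)\subseteq\supp(\phi_j)$.\\[.5mm]
$(i)$ Multiplication by $\phi$ maps $\dom(H^*)$ and $\dom(H_j^*)$ into their intersection, and it maps $\dom(H)$ and $\dom(H_j)$ into their intersection. For $T\in\{H,H_j\}$ and $f\in\dom(T^*)$,
\begin{equation}\label{2.1}
H^*(\phi f)=H_j^*(\phi f)=\phi T^*f-2\nabla\phi\cdot\nabla f-(\Delta\phi)f.
\end{equation}
$(ii)$ $(1-\phi)\dom(H_j^*)\subseteq\dom(H_j)$.\\[.5mm]
$(iii)$ $[\phi_jg,f]_H=[g,\phi_jf]_{H_j}$ for $g\in\dom(H_j^*)$, $f\in\dom(H^*)$.
\end{lemma}

\begin{proof}
On $\supp(\phi)$ the data of $H$ and $H_j$ agree, and $\nabla\phi$ has compact support in $G$, where $T^*f=-\Delta f$. So (B2) gives \eqref{2.1} and shows that $f\mapsto\phi f$ is continuous in the graph norms. Since $\phi\,C_0^\infty(\R^n\setminus\Sigma_j)\subseteq C_0^\infty(\R^n\setminus\Sigma)$, item $(i)$ follows.

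If $g\in\dom(H_j^*)$, then $(1-\phi)g$ vanishes near $A_j$ and has a square integrable Laplacian. It is therefore an $H^2$-limit of functions in $C_0^\infty(\R^n\setminus A_j)$, which proves $(ii)$.

For $(iii)$, choose $\phi$ so that $\phi_j=1$ near $\supp(\phi)$. Then $(\phi_j-\phi)g=\phi_j(1-\phi)g\in\dom(H)$, and hence
\[
[\phi_jg,f]_H=[\phi g,f]_H=[\phi g,\phi_jf]_H=[\phi g,\phi_jf]_{H_j}=[g,\phi_jf]_{H_j}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decoupling of Deficiency Indices. A Flux Criterion}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we eliminate the potentials from the problem. Assume Hypothesis \ref{h2.1} and put
\[
\cD=\{u\in L^2(G)\,|\,\Delta u\in L^2(G)\},\qquad \|u\|_\cD^2=\|u\|_G^2+\|\Delta u\|_G^2.
\]
The \emph{flux} of $u\in\cD$ into $A_j$ is
\[
F_j(u)=\int_G\Div(\phi_j\cJ(u))\,dx=\Im\int_G\ol u\,(\phi_j\Delta u+\nabla\phi_j\cdot\nabla u)\,dx.
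\]
By (B2), $F_j$ is continuous on $\cD$. Suppose $\phi$ is a real, compactly supported Lipschitz function which equals a constant $\phi(A_j)$ near each $A_j$. Then $\phi-\sum_j\phi(A_j)\phi_j$ has compact support in $G$, so
\begin{equation}\label{3.1}
\sum_{j\in J}\phi(A_j)F_j(u)=\Im\int_G\phi\,\ol u\Delta u\,dx+\int_G\nabla\phi\cdot\cJ(u)\,dx.
\end{equation}
In particular, $F_j$ does not depend on the choice of $\phi_j$.

\begin{definition}\label{d3.1}
A configuration is \emph{conservative} if
\begin{equation}\label{3.2}
\sum_{j\in J}F_j(u)=\Im\int_G\ol u\Delta u\,dx\quad\text{for all $u\in\cD$ with }\sum_{j\in J}|F_j(u)|<\infty.
\end{equation}
\end{definition}

Given admissible data and self-adjoint extensions $\wti H_j$ of $H_j$, we impose all the corresponding boundary conditions at once by setting
\begin{equation}\label{3.3}
\wti H=H^*\upharpoonright\big\{f\in\dom(H^*)\,\big|\,\phi_jf\in\dom\big(\wti H_j\big)\text{ for all }j\in J\big\}.
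\end{equation}

\begin{lemma}\label{l3.2}
If a configuration is conservative, then every operator of the form \eqref{3.3} is self-adjoint, and the configuration decouples.
\end{lemma}

\begin{proof}
Let $f\in\dom(\wti H)$ and $u=f|_G\in\cD$. By \eqref{2.1}, and by \eqref{3.1} with $\phi=\phi_j^2$,
\[
0=\Im\big(\phi_jf,\wti H_j(\phi_jf)\big)=\Im\int_{A_j}\ol fH^*f\,dx-F_j(u).
\]
Thus the fluxes are summable, and \eqref{3.2} gives $\Im(f,H^*f)=0$. Hence $\wti H$ is a symmetric extension of $H$.

Now let $f\in\dom(\wti H^*)\subseteq\dom(H^*)$. For $g\in\dom(\wti H_j)$, Lemma \ref{l2.3} shows that $\phi_jg\in\dom(\wti H)$ and $[g,\phi_jf]_{H_j}=[\phi_jg,f]_H=0$. As $\wti H_j$ is self-adjoint, $\phi_jf\in\dom(\wti H_j)$. So $f\in\dom(\wti H)$, and $\wti H$ is self-adjoint.

By Lemma \ref{l2.3}, multiplication by $\phi_j$ induces maps $\iota_j:\cB(H_j)\to\cB(H)$ and $\pi_j:\cB(H)\to\cB(H_j)$, with $\pi_j\iota_j=I$ and $\pi_k\iota_j=0$ for $k\ne j$. As in \cite[Theorem 4.2]{GMNT16}, it follows that $\Def(H)\ge\sum_j\Def(H_j)$. This proves \eqref{1.4} if the sum is infinite. If it is finite, only finitely many $\cB(H_j)$ are nonzero, and $\cB(H)$ is the direct sum of the spaces $\iota_j\cB(H_j)$ and of $\cB_\infty=\bigcap_j\ker(\pi_j)$. With respect to $[\cdot,\cdot]_H$, the space $\cB_\infty$ is orthogonal to each $\iota_j\cB(H_j)$ by Lemma \ref{l2.3}\,$(iii)$. It is also orthogonal to itself, since its elements are represented by functions in $\dom(\wti H)$. By (B1), $\cB_\infty=\{0\}$.
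\end{proof}

For the converse one has to produce potentials. The following lemma, proved in Appendix \ref{sA}, replaces a source inside a domain by a real potential. The source enters the resulting bound only through the net flux it produces.

\begin{lemma}\label{l3.3}
Let $U\subset\R^n$, $n\ge2$, be a bounded domain, $x_0\in U$, and $\e>0$. Let $u\in C^\infty(\R^n)$, $f\in C_0^\infty(U)$, and $h=\Delta u-f$. Then there exist $v\in u+C_0^\infty(U)$, vanishing near $x_0$, and a real-valued $W\in C_0^\infty(U)$ such that
\begin{equation}\label{3.4}
\|v\|_U^2+\|(-\Delta+W)v\|_U^2<\|u\|_U^2+\|h\|_U^2+2|\Im(u,f)|+\e.
\end{equation}
\end{lemma}

\begin{lemma}\label{l3.4}
Let $U_j$, $j\in J$, be bounded domains whose closures form a configuration, and let $x_j\in U_j$. Suppose that $u,h\in L^2(\R^n)$ and $f_j\in C_0^\infty(U_j)$ satisfy
\begin{equation}\label{3.5}
\Delta u=h+\sum_{j}f_j,\quad\sum_{j}|\Im(u,f_j)|<\infty,\quad\Im(u,h)+\sum_{j}\Im(u,f_j)\ne0.
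\end{equation}
Then there are real-valued $W_j\in C_0^\infty(U_j)$, and $v\in C^\infty(\R^n)\cap L^2(\R^n)$ vanishing near each $x_j$, such that, with $W=\sum_jW_j$,
\begin{equation}\label{3.6}
(-\Delta+W)v\in L^2(\R^n),\qquad\Im(v,(-\Delta+W)v)\ne0.
\end{equation}
In particular, the data $\Sigma_j=\emptyset$, $V_j=W_j$ give $\Def(H)>0=\sum_j\Def(H_j)$.
\end{lemma}

\begin{proof}
Since $u\in H^2_\loc(\R^n)$, mollification in a locally finite partition of unity gives $w\in H^2(\R^n)$ such that $u+w$ is smooth and $\|w\|_{H^2}+\sum_j\|w\|_{U_j}\|f_j\|$ is as small as we please. Replacing $u,h$ by $u+w,h+\Delta w$ then preserves \eqref{3.5}. So we may assume that $u$ is smooth.

Apply Lemma \ref{l3.3} in each $U_j$ with $\e=2^{-j}$, obtaining $v_j$ and $W_j$, and put $v=u+\sum_j(v_j-u)$. Outside $\bigcup_jU_j$ one has $v=u$ and $(-\Delta+W)v=-h$. Summing \eqref{3.4} therefore shows that $v$ and $(-\Delta+W)v$ are square integrable. Since $\cJ(v)-\cJ(u)$, restricted to $U_j$, has compact support,
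\[
\Im\int_{U_j}\ol v\Delta v\,dx=\Im\int_{U_j}\ol u\Delta u\,dx=\Im\int_{U_j}\ol uh\,dx+\Im(u,f_j).
\]
Thus $\Im(v,(-\Delta+W)v)=-\Im(u,h)-\sum_j\Im(u,f_j)\ne0$. For the stated data, $H^*$ is consequently not symmetric, while each $H_j$ is a bounded perturbation of the self-adjoint Laplacian.
\end{proof}

\begin{theorem}\label{t3.5}
Assume Hypothesis \ref{h2.1}, with $A_j=\ol{U_j}$ for bounded Lipschitz domains $U_j$. No uniformity in $j$ is required. Then the following are equivalent:\\[.5mm]
$(i)$ The configuration decouples.\\[.5mm]
$(ii)$ $-\Delta+\sum_jW_j$ is essentially self-adjoint on $C_0^\infty(\R^n)$ for all real-valued $W_j\in C_0^\infty(U_j)$.\\[.5mm]
$(iii)$ The configuration is conservative.
\end{theorem}

\begin{proof}
Lemma \ref{l3.2} gives $(iii)\Rightarrow(i)$, and $(i)\Rightarrow(ii)$ is clear. Suppose $u_0\in\cD$ has summable fluxes but violates the equality in \eqref{3.2}. Extend $u_0$ and $h_0=\Delta u_0$ by zero to $\R^n$. Then $\Delta u_0=h_0+\sum_jT_j$ on $\R^n$, where $T_j\in H^{-2}(\R^n)$ is supported in $A_j$.

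For $f_j\in C_0^\infty(U_j)$ put $w_j=(\Delta-1)^{-1}(f_j-T_j)$. By (B4), $\|w_j\|$ can be made arbitrarily small. Since $\Delta w_j=w_j$ outside $A_j$, (B2) yields
\[
\Delta(\phi_jw_j)=f_j-T_j+h_j,\qquad\|h_j\|\le C_j\|w_j\|,
\]
with $C_j$ independent of $f_j$. Let $u=u_0+\sum_j\phi_jw_j$ and $h=h_0+\sum_jh_j$, so that $\Delta u=h+\sum_jf_j$. Note that $F_j(u|_G)=F_j((u_0+\phi_jw_j)|_G)$. Hence, if the norms $\|w_j\|$ are small enough, then $u,h\in L^2(\R^n)$, and $u|_G$ still has summable fluxes and violates \eqref{3.2}. Now $u\in H^2_\loc(\R^n)$, so $\Div(\phi_j\cJ(u))$ has integral zero over $\R^n$. That is,
\[
F_j(u|_G)=-\Im(u,f_j)-\Im\int_{A_j}\ol uh\,dx.
\]
This gives \eqref{3.5}, and $(ii)$ fails by Lemma \ref{l3.4}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the Chain Condition and Its Optimality}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{chain} is a finite or infinite sequence of distinct elements of $J$. We first show that \eqref{C} prevents any flux from reaching infinity.

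\begin{lemma}\label{l4.1}
Assume Hypothesis \ref{h2.1} and \eqref{C}. Then there is a locally Lipschitz function $\xi:\R^n\to[0,\infty)$ which tends to infinity at infinity, is constant near each $A_j$, and satisfies $|\nabla\xi|\le32\varrho$ a.e.
\end{lemma}

\begin{proof}
Replace $A_j$ by its closed neighborhood of radius $\frac14\min\{1,\dist(A_j,A\setminus A_j)\}$. This decreases $\varrho$ and at worst halves the mutual distances. It therefore suffices to construct $\xi$ constant \emph{on} each $A_j$.

Let $\psi(t)=\min\{t^2,t\}$, so that $2\psi(t)\le\psi(2t)\le4\psi(t)$. The cost of a chain is $\sum_k\psi(d(j_k,j_{k+1}))$. Fix $j_*\in J$, and let $\xi_j$ be the infimum of the costs of finite chains from $j_*$ to $j$. Then $\xi_k\le\xi_j+\psi(d(j,k))$. For $R>0$, the finite chains starting at $j_*$ with cost less than $R$ form a finitely branching tree. By \eqref{C} it has no infinite branch, so it is finite by K\"onig's lemma. Hence only finitely many $j$ satisfy $\xi_j<R$. It follows that
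\[
\xi(x)=\min_{j\in J}\big[\xi_j+8\psi(\dist(x,A_j))\big]
\]
tends to infinity at infinity, and that on a bounded set the minimum involves only finitely many indices.

Suppose the minimum at $x$ is attained at $j$, and let $A_k$ be a set nearest to $x$. Put $a=\dist(x,A_k)$ and $b=\dist(x,A_j)$. Since $d(j,k)\le2b$,
\[
8\psi(b)\le\xi_k-\xi_j+8\psi(a)\le4\psi(b)+8\psi(a).
\]
Thus $\psi(b)\le2\psi(a)\le\psi(2a)$, and so $b\le2a$. In particular, $\xi=\xi_k$ on $A_k$, and $|\nabla\xi|\le16\min\{1,b\}\le32\varrho$ a.e.
\end{proof}

\begin{lemma}\label{l4.2}
A configuration satisfying \eqref{C} is conservative.
\end{lemma}

\begin{proof}
Let $u\in\cD$ have summable fluxes. Use (B2) with $\zeta=\min\{(\varrho-\e)_+,(\e^{-1}-|x|)_+\}$ and let $\e\downarrow0$. This gives $\|\varrho\nabla u\|_G^2\le5\|u\|_\cD^2$. Now take $\phi=\min\{1,(2-\xi/R)_+\}$ in \eqref{3.1}. The last integral there is at most $32R^{-1}\|u\|_G\|\varrho\nabla u\|_G$ in absolute value. Letting $R\to\infty$, we obtain \eqref{3.2} by dominated convergence.
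\end{proof}

The counterexamples will be built on the following geometric structure.

\begin{hypothesis}\label{h4.3}
The closures of the bounded domains $U_j$, $j\in J$, form a configuration. There are an infinite chain $\{j_k\}_{k\in\N}$, a number $\theta\in(0,1)$, and points $z_k^-\ne z_k^+$ such that, with $r_k=|z_k^+-z_k^-|$,
\[
B(z_k^-;\theta r_k)\subseteq U_{j_k},\quad B(z_k^+;\theta r_k)\subseteq U_{j_{k+1}},\quad k\in\N,\qquad\sum_{k\in\N}r_k^2<\infty.
\]
\end{hypothesis}

Nothing is assumed about the relative sizes or positions of different gaps. The fields which carry the current across them will therefore interact. We first make these interactions small by using multipoles. We then compensate for the remainder exactly by a variational choice of phases, of the kind familiar from phase-locked states in the Kuramoto model.

\begin{lemma}\label{l4.4}
Assume Hypothesis \ref{h4.3}. Then there are $u\in L^2(\R^n)$ and $f_j\in C_0^\infty(U_j)$ such that $\Delta u=\sum_jf_j$, $\Im(u,f_{j_1})=1/2$, and $\Im(u,f_j)=0$ for $j\ne j_1$. In particular, \eqref{3.5} holds with $h=0$.
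\end{lemma}

\begin{proof}
We call $\si=(k,\pm)$ a \emph{port} and $\si^*=(k,\mp)$ its partner. Write $z_\si=z_k^\pm$, $r_\si=r_k$, $B_\si=B(z_\si;\theta r_\si)$, and $e_\si=(z_{\si^*}-z_\si)/r_\si$. Each $U_j$ contains at most two ports. We write $\si\not\sim\tau$ if $B_\si$ and $B_\tau$ lie in different domains $U_j$. In that case these balls are disjoint, so
\[
D_{\si\tau}:=|z_\si-z_\tau|\ge\theta(r_\si+r_\tau).
\]

\noindent
$(1)$ \emph{A packing bound.} For $\si\not\sim\tau$ put $q_{\si\tau}=\theta^2r_\si r_\tau/D_{\si\tau}^2$. On $B_\tau$ one has $|x-z_\si|\le2D_{\si\tau}$, and no point lies in more than two of the balls $B_\tau$. Hence
\begin{equation}\label{4.1}
\sum_{\tau\not\sim\si}q_{\si\tau}^n\le\frac{2\cdot4^n(\theta r_\si)^n}{|B(0;1)|}\int_{\R^n\setminus B_\si}\frac{dx}{|x-z_\si|^{2n}}=2\cdot4^n.
\end{equation}

\noindent
$(2)$ \emph{Multipoles.} Let $\Gamma$ be the radial fundamental solution of $-\Delta$. By Cauchy's estimates for harmonic functions, there is $C_0\ge1$, depending only on $n$, such that each derivative of $\Gamma$ of order $m\ge1$ along unit vectors is bounded by $C_0^mm!\,|x|^{2-n-m}$. Put
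\[
C_1=5C_0^4\theta^{-5},\qquad M=2\cdot4^n(2C_1)^n,
\]
and fix an integer $N>2M$. The integer $L\ge\max\{N,n,3\}$ will be taken large, depending only on $n$, $\theta$, and $N$. For vectors $a_k=(a_{k,i})_{0\le i<N}\in\R^N$ to be chosen, define real distributions by
\[
T_\si(\varphi)=\frac{r_k^{n/2-1}}{L!}\sum_{i=0}^{N-1}a_{k,i}\big((r_ke_\si\cdot\nabla)^{L+i}\varphi\big)(z_\si),\qquad P_\si=\Gamma*T_\si,\quad\si=(k,\pm).
\]
Put $I_{\si\tau}=T_\si(P_\tau)$ if $\si\not\sim\tau$, and $I_{\si\tau}=0$ otherwise. This matrix is real and symmetric.

Suppose $|a_k|\le1$ for all $k$, and let $\si\not\sim\tau$. With $m=2L+i+l\le4L$,
\[
|I_{\si\tau}|\le N\max_{0\le i,l<N}\frac{C_0^mm!}{(L!)^2}\Big(\frac{r_\si}{D_{\si\tau}}\Big)^{L+i+n/2-1}\Big(\frac{r_\tau}{D_{\si\tau}}\Big)^{L+l+n/2-1}.
\]
The product of the last two factors is at most $\theta^{-5L}q_{\si\tau}^L$. For large $L$ one also has $Nm!/(L!)^2\le N4^L(4L)^{2N}\le5^L$. Thus
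\begin{equation}\label{4.2}
|I_{\si\tau}|\le(C_1q_{\si\tau})^L.
\end{equation}

Next we compute the interaction of partners. If $\Gamma(x)=\gamma(|x|)$, then
\[
(-1)^m\gamma^{(m)}(r)=b_n(m+n-3)!\,r^{2-n-m},\quad m\ge1,
\]
with a constant $b_n>0$. For small $s,t$, the points $z_\si+se_\si$ and $z_{\si^*}+te_{\si^*}$ have distance $r_k-s-t$. Therefore
\[
I_{\si\si^*}=\frac{b_n}{(L!)^2}\int_0^\infty t^{2L+n-3}e^{-t}\bigg(\sum_{i=0}^{N-1}a_{k,i}t^i\bigg)^2dt.
\]
The integral of the squared polynomial over $[2L,2L+1]$ is at least $c(N)L^{-2N}|a_k|^2$, because translation by $2L$ acts on the coefficients with norm $O(L^N)$. Restricting to this interval and using Stirling's formula, we find for large $L$ that
\begin{equation}\label{4.3}
I_{\si\si^*}\ge c(n,N)\,4^LL^{-2N-2}|a_k|^2\ge|a_k|^2.
\end{equation}
We now fix $L$ so that \eqref{4.2} and \eqref{4.3} hold, and $2^{-L}M\le1/4$.

\smallskip\noindent
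$(3)$ \emph{Choice of the coefficients.} Call $\si\not\sim\tau$ \emph{close} if $q_{\si\tau}>1/(2C_1)$. By \eqref{4.1}, each port is close to at most $M$ others. Suppose $a_1,\dots,a_{k-1}$ have been chosen. We require $I_{\si\tau}=0$ whenever $\si=(k,\pm)$ is close to a port $\tau$ with first component less than $k$. These are at most $2M<N$ homogeneous linear conditions on $a_k$, so they have a nonzero solution. By \eqref{4.3} we can normalize it so that $I_{\si\si^*}=1$, and then $|a_k|\le1$.

After this induction, close ports interact only if they are partners. For ports that are not close, \eqref{4.2} gives $|I_{\si\tau}|\le2^{-L}(2C_1q_{\si\tau})^n$. By \eqref{4.1}, every port thus satisfies
\begin{equation}\label{4.4}
I_{\si\si^*}=1,\qquad\sum_{\tau\ne\si^*}|I_{\si\tau}|\le2^{-L}M\le\tfrac14.
\end{equation}

\noindent
$(4)$ \emph{Choice of the phases.} Keep only the ports with $k\le K$, and maximize
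\[
E(\alpha)=\frac12\sum_{\si,\tau}I_{\si\tau}\cos(\alpha_\si-\alpha_\tau)+\frac12\sum_{k=1}^K\beta_k,\qquad\beta_k=\alpha_{(k,+)}-\alpha_{(k,-)},
\]
over real $\alpha_\si$ subject to $|\beta_k|\le\pi/2$. The maximum is attained, since $E$ is unchanged when $2\pi$ is added to both $\alpha_{(k,+)}$ and $\alpha_{(k,-)}$. By \eqref{4.4}, $\partial E/\partial\alpha_{(k,+)}$ differs from $\frac12-\sin(\beta_k)$ by at most $\frac14$. It is thus negative when $\beta_k=\pi/2$ and positive when $\beta_k=-\pi/2$. So no constraint is active at a maximum, and there
\[
\sum_\tau I_{\si\tau}\sin(\alpha_\tau-\alpha_\si)=\mp\tfrac12,\quad\si=(k,\pm).
\]
Let $K\to\infty$ along a subsequence on which each $e^{i\alpha_\si}$ converges, say to $\omega_\si$. Then $|\omega_\si|=1$, and \eqref{4.4} and dominated convergence give
\begin{equation}\label{4.5}
\sum_\tau I_{\si\tau}\Im(\ol{\omega_\si}\omega_\tau)=\mp\tfrac12,\quad\si=(k,\pm),\ k\in\N.
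\end{equation}

\noindent
$(5)$ \emph{The function $u$.} Choose $\zeta_\si\in C_0^\infty(B_\si)$ with $0\le\zeta_\si\le1$ and $\zeta_\si=1$ on $B(z_\si;\theta r_\si/2)$. Then $p_\si=(1-\zeta_\si)P_\si$ is smooth, and
\[
g_\si:=-\Delta p_\si=T_\si+\Delta(\zeta_\si P_\si)\in C_0^\infty(B_\si).
\]
With constants independent of $\si$,
\[
|p_\si(x)|\le Cr_\si^{1-n/2}\big(1+|x-z_\si|/r_\si\big)^{-n-1}.
\]
Let $\cM$ be the Hardy--Littlewood maximal operator. For $0\le g\in L^2(\R^n)$, the last bound, the bounded overlap of the balls, and the $L^2$-boundedness of $\cM$ give
\[
\sum_\si\int|p_\si|g\,dx\le C\sum_\si r_\si^{1-n/2}\int_{B_\si}\cM g\,dx\le C\Big(\sum_\si r_\si^2\Big)^{1/2}\|g\|.
\]
So $\sum_\si|p_\si|\in L^2(\R^n)$, and $u=\sum_\si\omega_\si p_\si$ converges in $L^2(\R^n)$. We have $\Delta u=\sum_jf_j$, where $f_j=-\sum_{B_\si\subseteq U_j}\omega_\si g_\si$.

If $\tau\not\sim\si$, then $p_\tau=P_\tau$ is harmonic on $B_\si$, and so $(p_\tau,g_\si)=I_{\si\tau}$. For ports in the same domain, $(p_\tau,g_\si)=(\nabla p_\tau,\nabla p_\si)$ is real and symmetric, so these terms contribute a real number to $(u,f_j)$. Consequently,
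\[
\Im(u,f_j)=\sum_{B_\si\subseteq U_j}\sum_\tau I_{\si\tau}\Im(\ol{\omega_\si}\omega_\tau).
\]
The domain $U_{j_1}$ contains only the port $(1,-)$. For $k\ge2$, $U_{j_k}$ contains $(k-1,+)$ and $(k,-)$. The other domains contain none. The assertion now follows from \eqref{4.5}.
\end{proof}

It remains to produce the structure in Hypothesis \ref{h4.3} when \eqref{C} fails. We start by selecting a good chain.

\begin{lemma}\label{l4.5}
Assume Hypothesis \ref{h2.1}, and suppose \eqref{C} fails. Then there is an infinite chain $\{j_k\}_{k\in\N}$ such that the numbers $d_k=d(j_k,j_{k+1})$ satisfy $\sum_kd_k^2\le1$ and
\begin{equation}\label{4.6}
d(j_k,l)^2+d(l,j_m)^2\ge d_k^2+\dots+d_{m-1}^2,\quad k<m,\ l\in J.
\end{equation}
\end{lemma}

\begin{proof}
A tail of a chain violating \eqref{C} has $\sum_kd_k^2\le1$. Consider all infinite chains with the same first index and with sum at most one. By local finiteness, only finitely many indices can occur at any given position. A minimizing sequence of such chains thus has a subsequence which is eventually constant at each position. Its limit is a chain, and minimizes the sum by Fatou's lemma. If \eqref{4.6} failed, we could replace $j_k,\dots,j_m$ by $j_k,l,j_m$, erase the loop if $l$ then occurs twice, and obtain a smaller sum.
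\end{proof}

Along such a chain one can grow thin cones into the gaps with little effect on any of the mutual distances.

\begin{lemma}\label{l4.6}
Assume Hypothesis \ref{h2.1} with connected sets $A_j$, and suppose \eqref{C} fails. Then for each $\kappa\in(0,1)$ there are domains $U_j\supset A_j$ which satisfy Hypothesis \ref{h4.3} and $\dist(U_j,U_l)\ge\kappa\,d(j,l)$ for all $j,l\in J$.
\end{lemma}

\begin{proof}
Take the chain of Lemma \ref{l4.5}, and choose $y_k^-\in A_{j_k}$, $y_k^+\in A_{j_{k+1}}$ with $|y_k^+-y_k^-|=d_k$. An \emph{arrow} is an ordered pair $(x,x^*)$ of the form $(y_k^\pm,y_k^\mp)$, or a trivial pair $(x,x)$ with $x\in A$.

Consider arrows $(x,x^*)$ and $(y,y^*)$, of lengths $a$ and $b$, with $x$ and $y$ in different sets $A_j$. Put $w=|x-y|$. We claim that
\begin{equation}\label{4.7}
|x^*-y|^2+w^2\ge a^2,\quad|x-y^*|^2+w^2\ge b^2,\quad|x^*-y^*|^2+w^2\ge a^2+b^2.
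\end{equation}
The first two inequalities are trivial or follow from \eqref{4.6} with $m=k+1$. The third reduces to them if one arrow is trivial, and it is an equality if the arrows are opposite. Otherwise the arrows belong to steps $k<m$ of the chain. Then each of the pairs $\{x,y\}$ and $\{x^*,y^*\}$ joins a position in $\{k,k+1\}$ to a position in $\{m,m+1\}$. One pair starts at position $k$, and so spans step $k$. One pair ends at position $m+1$, and so spans step $m$. By \eqref{4.6}, with $l$ an endpoint, the squared distance within a pair is at least the sum of the $d_i^2$ over the steps it spans. This proves \eqref{4.7}.

Fix $\eta\in(0,1/4)$. For $s,t\in[0,\eta]$ let $p=(1-s)x+sx^*$ and $q=(1-t)y+ty^*$. Expanding the square and using \eqref{4.7}, we get
\begin{align}
|p-q|^2&=(1-s)(1-t)w^2+s(1-t)|x^*-y|^2+(1-s)t|x-y^*|^2\notag\\
&\quad+st|x^*-y^*|^2-s(1-s)a^2-t(1-t)b^2\notag\\
&\ge(1-4\eta)w^2+s^2a^2+t^2b^2.\label{4.8}
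\end{align}
Let $K_j$ be the union of the closed balls with center $p$ and radius $\eta sa$, taken over $s\in[0,\eta]$ and all arrows with $x\in A_j$. This set is compact and connected, contains $A_j$, and lies within distance one of $A_j$. By \eqref{4.8}, $sa$ and $tb$ are at most $|p-q|$, and so
\[
\dist(K_j,K_l)\ge(1-2\eta)(1-4\eta)^{1/2}d(j,l).
\]
Let $U_j$ be the open neighborhood of $K_j$ of radius $\eta\min\{1,\dist(K_j,\bigcup_{l\ne j}K_l)\}$. This costs at most another factor $1-2\eta$, so the required distance bound holds for small $\eta$. Finally, Hypothesis \ref{h4.3} holds with $z_k^\pm=(1-\eta)y_k^\pm+\eta y_k^\mp$ and $\theta=\eta^2$.
\end{proof}

The enlargement is unnecessary if the sets already contain suitable balls.

\begin{definition}\label{d4.7}
Distinct indices $j,k$ are \emph{neighbors} if $d(j,k)\le1$ and $d(j,k)^2\le d(j,l)^2+d(l,k)^2$ for all $l\in J$. A configuration is \emph{thick} if $A_j=\ol{U_j}$ for bounded domains $U_j$, and there is $\theta_0\in(0,1)$ such that $U_j\cap B(x;d(j,k))$ contains a ball of radius $\theta_0d(j,k)$ for all neighbors $j,k$ and all $x\in A_j$.
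\end{definition}

For instance, domains satisfying an interior cone condition with a fixed cone form a thick configuration. So do balls whose radii are at least a fixed multiple of the distance to each of their neighbors.

We can now assemble the principal result of this paper.

\begin{theorem}\label{t4.8}
Assume Hypothesis \ref{h2.1}.\\[.5mm]
$(i)$ If \eqref{C} holds, then for all admissible data
\[
\Def(H)=\sum_{j\in J}\Def(H_j),
\]
where both sides may be infinite. Moreover, for any self-adjoint extensions $\wti H_j$ of $H_j$, the operator $\wti H$ in \eqref{3.3} is self-adjoint.\\[.5mm]
$(ii)$ Suppose the sets $A_j$ are connected, and fix $\kappa\in(0,1)$. Then \eqref{C} holds if and only if every configuration $\{A_j'\}_{j\in J}$ with
\[
\dist(A_j',A_k')\ge\kappa\dist(A_j,A_k),\quad j,k\in J,
\]
decouples. If \eqref{C} fails, there is a counterexample with $A_j'\supset A_j$.\\[.5mm]
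$(iii)$ A thick configuration decouples if and only if \eqref{C} holds.\\[.5mm]
The counterexamples in $(ii)$ and $(iii)$ can be chosen with $\Sigma_j=\emptyset$ and $V_j\in C_0^\infty(\R^n)$, so that every $H_j$ is self-adjoint while $H$ is not.
\end{theorem}

\begin{proof}
Item $(i)$ follows from Lemmas \ref{l4.2} and \ref{l3.2}. In $(ii)$, condition \eqref{C} passes to $\{A_j'\}_{j\in J}$, which then decouples by $(i)$. If \eqref{C} fails, take $A_j'=\ol{U_j}$ from Lemma \ref{l4.6} and apply Lemmas \ref{l4.4} and \ref{l3.4}.

For $(iii)$, suppose the configuration is thick and \eqref{C} fails. By \eqref{4.6}, consecutive indices of the chain in Lemma \ref{l4.5} are neighbors. Apply Definition \ref{d4.7} at two points realizing $d_k$. This gives balls of radius $\theta_0d_k$ in $U_{j_k}$ and $U_{j_{k+1}}$ whose centers are at distance $r_k\le3d_k$. So Hypothesis \ref{h4.3} holds with $\theta=\theta_0/3$, and Lemmas \ref{l4.4} and \ref{l3.4} apply again.
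\end{proof}

\begin{remark}
Deficiency indices are invariant under bounded symmetric perturbations. Hence bounded real-valued functions may be added to $V$ and to each $V_j$ without affecting \eqref{1.4}. \hfill$\diamond$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications to Point Interactions and Multipolar Potentials}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first locate the threshold for a lattice which is compressed at infinity.

\begin{example}\label{e5.1}
Let $n\ge2$, $\gamma\in[0,1)$, and $0<c\le(1-\gamma)/8$. For $m\in\Z^n\setminus\{0\}$ put
\[
x_m=|m|^{-\gamma}m,\qquad A_m=\ol{B(x_m;c|m|^{-\gamma})}.
\]
This configuration decouples if and only if $\gamma\le1/2$.
\end{example}

\begin{proof}
The Jacobian of $x\mapsto|x|^{-\gamma}x$ is symmetric and at least $(1-\gamma)|x|^{-\gamma}$. For $m\ne m'$ with $|m|\le|m'|$, integration along the segment and the inequality $|m'|\le2|m||m-m'|$ give
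\[
|x_m-x_{m'}|\ge(1-\gamma)|m-m'|\,|m'|^{-\gamma}\ge\tfrac12(1-\gamma)|m|^{-\gamma}.
\]
Hence $d(m,m')\ge|x_m-x_{m'}|/2$. If $\gamma\le1/2$, then $16\,d(m,m')^2\ge1-|m|/|m'|$. Along a chain violating \eqref{C}, $\ln|m|$ would therefore stay bounded, which is impossible. So Theorem \ref{t4.8}\,$(i)$ applies.

If $\gamma>1/2$, the centers with $m=(k,0,\dots,0)$, $k\in\N$, satisfy Hypothesis \ref{h4.3} with $r_k\le k^{-\gamma}$ and $\theta=c/2$. Lemmas \ref{l4.4} and \ref{l3.4} show that decoupling fails.
\end{proof}

At distance $R$ from the origin these centers have spacing of order $R^{-\gamma/(1-\gamma)}$, which is $R^{-1}$ at the threshold. For $\gamma>0$, every $\e$-neighborhood of the set of centers has an unbounded component. So this example cannot be reduced to \cite{GMNT16} or \cite{KMN20} by grouping the centers into bounded clusters.

\begin{corollary}\label{c5.2}
Let $n\in\{2,3\}$, and let $X=\{x_j\}_{j\in J}$ be a locally finite set satisfying \eqref{1.3}. Then the Laplacian with point interactions on $X$, defined on its maximal domain subject to the usual one-center boundary condition at each $x_j$, is self-adjoint for every choice of coupling constants.
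\end{corollary}

\begin{proof}
Take $A_j=\Sigma_j=\{x_j\}$ and $V_j=0$. The operators $\wti H_j$ are then the one-center point interactions, and the operator in question is \eqref{3.3}. Apply Theorem \ref{t4.8}\,$(i)$.
\end{proof}

Our next result shows that for $n\ge4$ one can drop neither the enlargement in Theorem \ref{t4.8}\,$(ii)$ nor the thickness assumption in Theorem \ref{t4.8}\,$(iii)$.

\begin{theorem}\label{t5.3}
Let $n\ge4$, and let $X=\{x_j\}_{j\in J}\subset\R^n$ be any locally finite set. Then there are $\delta_j>0$ such that the balls $A_j=\ol{B(x_j;\delta_j)}$ form a configuration which decouples.
\end{theorem}

\begin{proof}
For $m\in\N$ let $\Omega_m=\{3m<|x|<3m+3\}$. Choose $\varphi_m\in C_0^\infty(B(0;3m+2))$ with $0\le\varphi_m\le1$, equal to one on $B(0;3m+1)$, and constant near each point of $X$. Put $\psi_m=\min\{1,(3m+2-|x|)_+\}$ and
\[
\Lambda_m(u)=\int\nabla\varphi_m\cdot\cJ(u)\,dx.
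\]
If $\|u\|_{\Omega_m}^2+\|\Delta u\|_{\Omega_m}^2\le1$, then (B2) gives
\begin{equation}\label{5.1}
|\Lambda_m(u)|=\bigg|\int\nabla\psi_m\cdot\cJ(u)\,dx-\Im\int(\varphi_m-\psi_m)\ol u\Delta u\,dx\bigg|\le\sqrt5+\tfrac12<3.
\end{equation}

Let $\Omega_{m,\e}=\{x\in\Omega_m\,|\,\dist(x,X)>\e\}$. We claim that for some $\e=\e_m>0$ this set contains $\supp(\nabla\varphi_m)$, and
\begin{equation}\label{5.2}
|\Lambda_m(u)|\le3\big(\|u\|_{\Omega_{m,\e}}^2+\|\Delta u\|_{\Omega_{m,\e}}^2\big)\quad\text{whenever } u,\Delta u\in L^2(\Omega_{m,\e}).
\end{equation}
Otherwise there are counterexamples $u_i$ with $\e\to0$, normalized so that the right side equals $3$. Extend $u_i$ and $\Delta u_i$ by zero. Along a subsequence they converge weakly in $L^2(\Omega_m)$, say to $u$ and $g$. By interior regularity and Rellich's theorem, $u_i\to u$ in $H^1$ near $\supp(\nabla\varphi_m)$, so $|\Lambda_m(u)|\ge3$. Now $\Delta u=g$ on $\Omega_m\setminus X$, and hence on $\Omega_m$ by (B5). This contradicts \eqref{5.1}.

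Choose $\delta_j\le1$ so that the balls $A_j$ are disjoint, and so that $\delta_j<\e_m$ for the finitely many $m$ with $\dist(x_j,\Omega_m)\le1$. Then $\Omega_{m,\e_m}\subseteq G$, and $\varphi_m$ is constant near each $A_j$. For $u\in\cD$, \eqref{5.2} shows that $\Lambda_m(u)\to0$. Taking $\phi=\varphi_m$ in \eqref{3.1} proves that the configuration is conservative, and Lemma \ref{l3.2} applies.
\end{proof}

\begin{remark}
This argument has no counterpart for $n=2,3$, where points are not removable for square integrable harmonic functions. In these dimensions Theorem \ref{t3.5} still characterizes decoupling for thin Lipschitz domains, but we do not know whether its condition is equivalent to \eqref{C}. Nor do we know whether \eqref{1.3} is necessary in Corollary \ref{c5.2}. \hfill$\diamond$
\end{remark}

It remains to prove the result stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t1.1}]
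Take $\Sigma_j=\{x_j\}$, and let $V_j$ be the $j$th term in \eqref{1.1}. It differs from $c_j|x-x_j|^{-2}$ by a bounded function, so $\Def(H_j)=0$ by (B5). If \eqref{1.3} holds, then \eqref{1.2} implies \eqref{C}, and $\Def(H)=0$ by Theorem \ref{t4.8}\,$(i)$.

If \eqref{1.3} fails, apply Lemma \ref{l4.6} to the one-point sets $\{x_j\}$, and then Lemmas \ref{l4.4} and \ref{l3.4}. This gives domains $U_j\ni x_j$, potentials $W_j\in C_0^\infty(U_j)$, and a function $v$ satisfying \eqref{3.6}. Choose $\delta_j$ so small that $B(x_j;\delta_j)\subseteq U_j$ and $v=0$ on this ball. The resulting potential \eqref{1.1} satisfies \eqref{1.2}, and $Vv=Wv$. Thus $v\in\dom(H^*)$ and $\Im(v,H^*v)\ne0$, so $H$ is not self-adjoint.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Transporting a Current through an Arbitrary Bounded Domain}\label{sA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

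Here we prove Lemma \ref{l3.3}. The proof rests on the classical amplitude--phase (Madelung) form of the Schr\"odinger equation: a nonvanishing function solves such an equation with a real potential precisely when its current is divergence free. To measure the failure of this property for smooth $v$, put
\[
e(v)=\frac{|\Div\cJ(v)|}{|v|}\ \text{ where }v\ne0,\qquad e(v)=0\ \text{ elsewhere},
\]
and $Q_M(v)=\|v\|_M^2+\|e(v)\|_M^2$. Then $e(v)\le|\Delta v|$. For smooth $\eta$ with $0\le\eta\le1$ one has $\cJ(\eta v)=\eta^2\cJ(v)$, and so, where $v\ne0$,
\begin{equation}\label{A.1}
e(\eta v)\le e(v)+\frac{2|\nabla\eta\cdot\cJ(v)|}{|v|}\le e(v)+2|\nabla\eta||\nabla v|.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l3.3}]
$(1)$ \emph{Reductions.} Where $v\ne0$ and $W$ is real,
\[
|(-\Delta+W)v|^2=|v|^2\,|W-\Re(\Delta v/v)|^2+e(v)^2,
\]
while $\Delta v=0$ a.e.\ on the zero set of $v$. The function $\Re(\Delta v/v)$ belongs to $L^2(U;|v|^2dx)$, in which $C_0^\infty(U)$ is dense. So the infimum over $W$ of the left side of \eqref{3.4} is $Q_U(v)$. By (B3) and \eqref{A.1}, we can make $v$ vanish near $x_0$ at the very end, with an arbitrarily small increase of $Q_U(v)$.

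Choose a domain $D$ with smooth boundary $S$ such that $\supp(f)\subset D$ and $\ol D\subset U$. Put
\[
\Phi=\Im\int_D\ol u\Delta u\,dx,\qquad Y(u)=2|\Phi|+\|u\|_{U\setminus D}^2+\|\Delta u\|_{U\setminus D}^2.
\]
Since $|\Phi|\le|\Im(u,f)|+\|u\|_D\|h\|_D$, we have $Y(u)\le\|u\|_U^2+\|h\|_U^2+2|\Im(u,f)|$. It therefore suffices to find, for each $\e>0$, a function $v\in u+C_0^\infty(U)$ with
\begin{equation}\label{A.2}
Q_U(v)<Y(u)+\e.
\end{equation}

\noindent
$(2)$ \emph{General position.} In a collar of $S$ with closure in $U$, use normal coordinates $(y,t)$, where $y\in S$ and $t<0$ in $D$. The volume element is $\mu(y,t)\,dy\,dt$, with $\mu$ smooth and positive and $\mu(y,0)=1$. Let $g=\Im(\ol u\,\partial_tu)|_S$, so that $\int_Sg\,dy=\Phi$.

We may add $(c_0+c_1t)\zeta(t)$ to $u$, where $\zeta$ is a fixed cutoff equal to one near $t=0$ and $(c_0,c_1)\in\C^2$ is small. Indeed, this changes $Y(u)$ arbitrarily little and preserves the class $u+C_0^\infty(U)$. By the parametric transversality theorem, we may thus assume that the map $(u,\partial_tu):S\to\C^2$ is transversal both to $\{0\}$ and to the real hypersurface $\{\Im(\ol{z_0}z_1)=0\}\setminus\{0\}$. Then $Z_0=\{g=0\}$ is a union of two submanifolds of $S$ of positive codimension. Note that $u\ne0$ on $S\setminus Z_0$.

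\smallskip\noindent
$(3)$ \emph{The interior wave.} Since $D$ is connected, the Neumann problem
\[
\Delta\psi=\Phi/|D|\ \text{ in }D,\qquad\partial_t\psi=g\ \text{ on }S,
\]
has a real solution $\psi\in C^\infty(\ol D)$. Extend it smoothly across $S$. For $\lambda>0$ let $w=\lambda^{-1/2}e^{i\lambda\psi}$. Then $\cJ(w)=\nabla\psi$, and
\[
Q_D(w)=|D|/\lambda+\lambda\Phi^2/|D|.
\]
Fix $\lambda$ with $Q_D(w)<2|\Phi|+\e$. By Sard's theorem, after adding a constant to $\psi$, the point $1$ is a regular value of the circle-valued map $u\ol w/|u\ol w|$ on $S\setminus Z_0$. Hence (B3) applies to the compact set
\[
Z=Z_0\cup\{y\in S\,|\,(u\ol w)(y)\in[0,\infty)\}.
\]
Take $\eta$ as in (B3), with $1-\eta$ supported in the collar. Replacing it by $\eta(y,t)\eta(y,-t)$, we may assume that it is even in $t$. If $\|\nabla\eta\|$ is small enough, \eqref{A.1} gives
\begin{equation}\label{A.3}
Q_D(\eta w)+Q_{U\setminus D}(\eta u)<Y(u)+\e.
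\end{equation}
We now fix $\eta$. It remains to join $\eta w$ to $\eta u$ across a layer $|t|<\delta$. All constants below are independent of $\delta$.

\smallskip\noindent
$(4)$ \emph{The transition layer.} There are a compact set $K\subset S\setminus Z$ and $\delta_0>0$ such that $\eta(y,t)=0$ for $y\notin K$, $|t|\le\delta_0$. Let $O$ be an open neighborhood of $K$ in $S$ with $\ol O\cap Z=\emptyset$. It splits into two parts with disjoint closures, according to the sign of $g$. We treat the part $O_+$ where $g>0$. On the other part, apply the same construction to $\ol u$ and $\ol w$ and conjugate the result.

After decreasing $\delta_0$, we have $u\ol w\notin[0,\infty)$ on $\ol{O_+}\times[-\delta_0,\delta_0]$. There we can write
\[
w=|w|e^{i\Theta_-},\quad u=|u|e^{i\Theta_+},\qquad\Theta_-=\lambda\psi,\quad\Theta_+=\Theta_-+\beta,
\]
with $\beta$ smooth and $0<\beta<2\pi$. The normal flux densities
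\[
N_-=\mu|w|^2\partial_t\Theta_-,\qquad N_+=\mu|u|^2\partial_t\Theta_+
\]
both equal $g(y)$ at $t=0$. Decreasing $\delta_0$ again, we may assume that $\beta$, $\partial_t\Theta_\pm$, and $N_\pm$ are bounded below by a positive constant.

For $\delta<\delta_0$ choose smooth functions $a(t)$ and $b(t)$ with values in $[0,1]$ and derivatives $O(1/\delta)$, as follows. The function $a$ is nondecreasing, with $a=0$ for $t\le-\delta/3$ and $a=1$ for $t\ge\delta/3$. The function $b$ vanishes for $|t|\le\delta/3$ and equals one for $|t|\ge2\delta/3$. On $O_+\times(-\delta,\delta)$ define
\[
\Theta=\Theta_-+a\beta,\qquad N=g+b\,(N_\pm-g)\ \text{ for }\pm t\ge0,\qquad R=\bigg(\frac{N}{\mu\,\partial_t\Theta}\bigg)^{1/2}.
\]
Here $\partial_t\Theta=(1-a)\partial_t\Theta_-+a\,\partial_t\Theta_++a'\beta$ is comparable to $1+a'$, and its $y$-gradient is $O(1+a')$. Also $N$ is bounded above and below by positive constants, and has bounded $y$-gradient. Therefore
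\begin{equation}\label{A.4}
c\,\delta^{1/2}\le R\le C,\qquad|\nabla_yR|\le CR,\qquad|\nabla_y\Theta|+|\nabla_y^2\Theta|\le C,
\end{equation}
and $R\ge c$ for $|t|\ge\delta/3$.

The smooth function $v_\delta=Re^{i\Theta}$ equals $w$ for $t\le-2\delta/3$ and $u$ for $t\ge2\delta/3$. Its current is $R^2\nabla\Theta$, so \eqref{A.4} gives
\[
\Div\cJ(v_\delta)=\mu^{-1}\partial_tN+O(R^2).
\]
Since $N_\pm-g=O(\delta)$, the derivative $\partial_tN$ is bounded. It vanishes for $|t|\le\delta/3$, the only region where $R$ can be small. Hence $e(v_\delta)\le C$. Moreover, $\partial_t\eta=O(\delta)$ in the layer, because $\eta$ is even in $t$. Thus
\[
\frac{|\nabla\eta\cdot\cJ(v_\delta)|}{R}\le CR+\frac{|\partial_t\eta|N}{\mu R}\le C.
\]
By \eqref{A.1}, both $|\eta v_\delta|$ and $e(\eta v_\delta)$ are bounded independently of $\delta$.

Finally, define $v$ to be $\eta v_\delta$ on $O\times(-\delta,\delta)$, $\eta w$ on the rest of $D$, and $\eta u$ elsewhere. These definitions fit together smoothly, because $\eta=0$ for $y\notin K$, $|t|\le\delta_0$. Also $v-u\in C_0^\infty(U)$. The layer contributes $O(\delta)$ to $Q_U(v)$, so \eqref{A.3} implies \eqref{A.2} for small $\delta$.
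\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
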